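\documentclass[10pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\das}{\triangleq}

\begin{document}
\title{Redundancy of Optimal Block Codes\\ for Finite-State Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Huffman code for blocks of $n$ source symbols has expected length
within one digit of the block entropy. The asymptotic behavior of this
redundancy has been reported for binary memoryless sources, with limit
$3/2-1/\ln 2\approx 0.0573$ in the nonlattice case, and has remained
open for sources with memory. We solve the problem for all irreducible
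Markov sources and all code alphabets, and we show that the reported
value is incorrect. For binary codes, the nonlattice limit is
$\log_2\log_2 e-1/2\approx 0.0288$. In the lattice case we give a
formula with exponentially small error. The same limit holds for every
nonlattice irreducible hidden Markov source. These results follow from
a formula that gives the optimal redundancy of an arbitrary finite
distribution to within its largest probability. The formula applies to
any convex nondecreasing cost of pointwise redundancy, so it also
determines the asymptotic R\'enyi redundancy of optimal codes for
Campbell's exponential penalty. For almost every memoryless source on
$m$ letters, the limit is approached at rate $O(n^{-(m-1)+\epsilon})$.
\end{abstract}

\section{Introduction}
\label{intro}

Huffman's algorithm \cite{Huff} finds a prefix code of least expected
length, and this length exceeds the entropy by less than one digit.
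The excess, or {\it redundancy}, need not vanish when the algorithm is
applied to longer and longer blocks from a source. Gallager
\cite{Gall} bounded it, for binary codes, by $0.0861$ plus the largest
probability. Its asymptotic behavior was taken up by Szpankowski
\cite{Szp00}, building on a formula of Stubley \cite{Stub}. For a
memoryless source with probabilities $p$ and $1-p$, the redundancy is
reported there to tend to
\begin{equation}
\frac32-\frac1{\ln 2}=0.0573\ldots \label{old}
\end{equation}
when $\log_2((1-p)/p)$ is irrational, and to oscillate otherwise; see
also the survey \cite{Szp08}. Merhav and Szpankowski \cite{MeSz} later
established a dichotomy of this kind for Markov sources, but for the
Shannon code, whose lengths are given by an explicit formula. For the
Huffman code we know of no corresponding result for sources with
memory; the monograph \cite{DrSz17} describes the state of the
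subject. We supply this result here. In doing so we find that
(\ref{old}) is about twice the true value.

Codewords are strings over an alphabet of $D\ge2$ digits. Throughout,
$\log$ is taken to base $D$, $\ln$ is the natural logarithm,
$\langle y\rangle$ is the fractional part of $y$, and
$e(y)\das\exp(2\pi\ii y)$. Let $q$ be a probability mass function on a
finite set. We discard items of probability zero and write $q_{\max}$
for the largest probability. Integers $l_x$ are the lengths of a
prefix code if and only if they satisfy the Kraft inequality
$$\kappa\das\sum_x D^{-l_x}\le1 .$$
The {\it pointwise redundancy} of item $x$ is $u_x\das l_x+\log q_x$.
In these terms,
\begin{equation}
\kappa=\sum_x q_xD^{-u_x}. \label{kraft}
\end{equation}
Huffman coding minimizes the mean of $u_x$. It takes no more work to
treat a family of objectives.

\begin{definition}
A {\it cost function} is a convex nondecreasing function
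$\varphi:\R\to\R$. The {\it optimal penalty} is
$$R_\varphi(q)\das\min\sum_x q_x\varphi(u_x),$$
the minimum being over all prefix codes. For $\varphi(u)=u$ this is
the redundancy of the Huffman code, which we write as $R(q)$.
\end{definition}

We apply this to the distribution $q_n$ of the first $n$ symbols of a
source of the following type.

\begin{definition}
\label{fss}
A {\it finite-state source} is given by a probability row vector $\pi$
and nonnegative $N\times N$ matrices $A_a$, one for each letter $a$ of
a finite alphabet, whose sum is stochastic and irreducible. For a word
$x=x_1\cdots x_n$ we put $A_x\das A_{x_1}\cdots A_{x_n}$ and
$q_n(x)\das\pi A_x\one$, where $\one$ is the column of ones. Let
$r(\cdot)$ denote spectral radius. The source is {\it nonlattice} if
there are nonempty words $x,x'$, of lengths $|x|,|x'|$, for which
$r(A_x)>0$, $r(A_{x'})>0$, and
$$\frac{\log r(A_x)}{|x|}-\frac{\log r(A_{x'})}{|x'|}\notin\Q .$$
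\end{definition}

This class consists of the hidden Markov sources with irreducible
state chain. The chain may be periodic, and $\pi$ need not be
stationary. Our main conclusion is that every nonlattice source
satisfies
\begin{equation}
\lim_{n\to\infty}R(q_n)=\theta_D-\frac12,\qquad\mbox{where}\quad
\theta_D\das\log\frac{D-1}{\ln D}. \label{new}
\end{equation}
For $D=2$ the limit is $\log_2\log_2e-1/2=0.028766\ldots$.

The next section gives examples, among them a direct refutation of
(\ref{old}). In Section~\ref{bounds} we show that $R_\varphi(q)$ is
determined, to within $O(q_{\max})$, by the distribution of
$\log q_x$ modulo one (Theorem~\ref{oneshot}). Section~\ref{asym}
applies this to block codes. It treats Markov sources completely,
lattice or not (Theorem~\ref{markov}), proves (\ref{new}) for hidden
Markov sources (Theorem~\ref{hidden}), and bounds the rate of
convergence (Theorem~\ref{rate}). Section~\ref{conclusion} notes what
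is left open.

\section{Examples}
\label{examples}

A memoryless source with letter probabilities $p_1,\ldots,p_m$ has
$N=1$ and $A_a=p_a$. It is nonlattice exactly when some
$\log(p_a/p_b)$ is irrational. Take $D=m=2$, suppose that
$\alpha=\log(p_1/p_2)$ is irrational, and let $X$ have distribution
$q_n$. For each integer $h\ne0$,
$$\bigl|{\mathbb E}\,e(h\log q_n(X))\bigr|
=|p_1e(h\alpha)+p_2|^n\to0 .$$
By Weyl's criterion, $\log q_n(X)$ is asymptotically uniform modulo
one, as is also shown in \cite{Szp00}. Now use the lengths
$$l_x=\lceil-\log q_n(x)-0.47\rceil .$$
Then $u_X$ is asymptotically uniform on $[-0.47,0.53]$. By
(\ref{kraft}), the Kraft sum tends to
$$\int_{-0.47}^{0.53}2^{-u}\,du=\frac{2^{0.47}}{2\ln2}=0.9991\ldots<1 .$$
For large $n$ these are therefore the lengths of a prefix code, and
its redundancy tends to $0.03$. The Huffman code can do no worse, so
(\ref{old}) cannot be its limiting redundancy.

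The number (\ref{old}) does have a meaning. If every $\log_2q_x$ has
the same fractional part $s$, the optimal redundancy is $1+s-2^s$, up
to an error of $q_{\max}$; this is the case $M=1$ of
Lemma~\ref{values}, combined with Theorem~\ref{oneshot}. The average of
$1+s-2^s$ over $0\le s<1$ is (\ref{old}). Thus (\ref{old}) is the
price paid if each class of items with a common fractional part must
stay within its own share of the Kraft sum. An optimal code lets these
classes trade with one another. A value close to $0.0288$ has been
found before, by Narimani and Khosravifard \cite{NaKh}, for the
Huffman redundancy of a distribution drawn at random on a large
alphabet.

A Markov source with transition matrix $P$ is obtained by letting
$A_a$ agree with $P$ in column $a$ and vanish elsewhere. Then $r(A_x)$
is the product of the transition probabilities around the closed walk
$x_1\to\cdots\to x_n\to x_1$. The nonlattice condition thus compares
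the mean log-probabilities of closed walks.

A nonlinear cost function arises from Campbell's exponential penalty
\cite{Camp},
$$L_t\das\frac1t\log\sum_xp_xD^{tl_x},\qquad t>0 .$$
Put $\alpha=1/(1+t)$, $Z=\sum_xp_x^\alpha$, and $q_x=p_x^\alpha/Z$.
The R\'enyi entropy of order $\alpha$ is
$H_\alpha(p)=\frac{1+t}{t}\log Z$, and
$p_xD^{tl_x}=Z^{1+t}q_xD^{tu_x}$. Hence
\begin{equation}
\min L_t-H_\alpha(p)=\frac1t\log R_\varphi(q)
\quad\mbox{for }\varphi(u)=D^{tu}. \label{renyi}
\end{equation}
This is the R\'enyi redundancy, for which Blumer and McEliece
\cite{BlMc} gave bounds in the manner of Gallager.

Finally, one may minimize $\max_xu_x$, which corresponds to letting
$t\to\infty$ with $q$ fixed. Drmota and Szpankowski \cite{DrSz04}
solved this problem by a {\it generalized Shannon code}, in which
$-\log q_x$ is rounded down or up according to the size of its
fractional part. We shall see that the same construction is nearly
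optimal for every cost function.

\section{Bounds}
\label{bounds}

\subsection{Digits as Coins}

Larmore and Hirschberg \cite{LaHi} regard each digit of each codeword
as a coin, which has both a cost and an effect on the Kraft sum. Baer
\cite{Baer} extended this accounting to convex costs, for which the
coins of a codeword can be chosen separately and still form a valid
length. We use the accounting as follows.

Consider the digit that raises the pointwise redundancy of $x$ from
$\theta-1$ to $\theta$. It adds
$q_x(\varphi(\theta)-\varphi(\theta-1))$ to the penalty and removes
$(D-1)q_xD^{-\theta}$ from the Kraft sum. The ratio of these amounts is
\begin{equation}
\lambda_\theta\das
\frac{D^\theta\,(\varphi(\theta)-\varphi(\theta-1))}{D-1}\ \ge0 .
\label{price}
\end{equation}
It does not depend on $x$, and it is nondecreasing in $\theta$. Taking
coins in order of this ratio therefore leaves all of the $u_x$ in one
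interval of length one. To make this quantitative, define, for
$0\le\theta\le1$,
$$\psi_\theta(u)\das\varphi(u)+\lambda_\theta(D^{-u}-1),\qquad
g_\theta(y)\das\min_{u\in y+\Z}\psi_\theta(u).$$

\begin{lemma}
\label{window}
We have $g_\theta(u)\le\psi_\theta(u)$ for all real $u$, with equality
for $u\in[\theta-1,\theta]$.
\end{lemma}

\begin{IEEEproof}
The function $\psi_\theta$ is convex, and
$\psi_\theta(\theta-1)=\psi_\theta(\theta)$ by (\ref{price}). It is
therefore at most this common value on $[\theta-1,\theta]$ and at
least this value elsewhere. Every coset of $\Z$ meets the interval,
either in one point or in its two endpoints.
\end{IEEEproof}

\begin{definition}
The {\it phase distribution} $\mu_q$ is the distribution on $\R/\Z$ of
$\log q_X$ modulo one, where $X$ has distribution $q$. For any
probability measure $\mu$ on $\R/\Z$, put
$$F_\varphi(\mu)\das\sup_{0\le\theta\le1}\int g_\theta\,d\mu,\qquad
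\hat\mu(h)\das\int e(hy)\,d\mu(y).$$
We write $F$ for $F_\varphi$ when $\varphi(u)=u$.
\end{definition}

\subsection{A Formula for the Optimal Penalty}

\begin{theorem}
\label{oneshot}
For every $q$ and every cost function $\varphi$,
$$F_\varphi(\mu_q)\le R_\varphi(q)\le
F_\varphi(\mu_q)+(\varphi(1)-\varphi(0))\,q_{\max}.$$
\end{theorem}

\begin{IEEEproof}
By (\ref{kraft}), any integer lengths and any $\theta\in[0,1]$ satisfy
\begin{equation}
\sum_xq_x\varphi(u_x)=\sum_xq_x\psi_\theta(u_x)
+\lambda_\theta(1-\kappa). \label{identity}
\end{equation}
For a prefix code the last term is nonnegative. Since
$u_x\equiv\log q_x$ modulo one, the sum on the right is at least
$\int g_\theta\,d\mu_q$. This proves the lower bound.

For the upper bound we use the construction of \cite{DrSz04}. Start
from the Shannon lengths $\lceil-\log q_x\rceil$, for which
$0\le u_x<1$ and $\kappa\le1$. Visit the items in nonincreasing order
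of $u_x$, shortening each codeword by one digit. Stop just before the
first step that would make $\kappa>1$. Such a step exists, because
shortening every codeword would make every $u_x$ negative. Let $x^*$ be
the item at which we stop, and let $\theta=u_{x^*}\in[0,1)$.

The resulting lengths satisfy the Kraft inequality. The shortened
items have $u_x\in[\theta-1,0)$, and the others have
$u_x\in[0,\theta]$. By Lemma~\ref{window}, the sum on the right of
(\ref{identity}) equals $\int g_\theta\,d\mu_q$, which is at most
$F_\varphi(\mu_q)$. Because $x^*$ could not be shortened,
$1-\kappa<(D-1)q_{x^*}D^{-\theta}$. Hence
$$\lambda_\theta(1-\kappa)\le
q_{x^*}(\varphi(\theta)-\varphi(\theta-1))\le
q_{\max}(\varphi(1)-\varphi(0)),$$
where the last step uses convexity.
\end{IEEEproof}

Note that the code constructed in this proof does not depend on
$\varphi$.

\subsection{Evaluation and Continuity}

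To use Theorem~\ref{oneshot} we need to compute $F_\varphi$.

\begin{lemma}
\label{lift}
Let $\nu$ be a probability measure on an interval $[\theta-1,\theta]$
that reduces to $\mu$ modulo one and satisfies
$\int D^{-u}\,d\nu(u)=1$. Then $F_\varphi(\mu)=\int\varphi\,d\nu$.
\end{lemma}

\begin{IEEEproof}
The condition on $\nu$ forces $\theta-1\le0\le\theta$. For any
$\theta'\in[0,1]$, Lemma~\ref{window} gives
$$\int g_{\theta'}\,d\mu\le\int\psi_{\theta'}\,d\nu=\int\varphi\,d\nu,$$
with equality when $\theta'=\theta$.
\end{IEEEproof}

If $\mu$ has finite support, such a $\nu$ is found by sorting. Place
the atoms in $[0,1)$ and move mass down by one, beginning with the
highest atom, until $\int D^{-u}\,d\nu=1$. At most one atom is split.

Two cases have closed forms. Let $U$ be the uniform distribution on
$\R/\Z$. For an integer $M\ge1$, let $U_{M,y}$ be the uniform
distribution on the $M$ points $y+k/M$, $0\le k<M$, and put
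$$\sigma_M\das\log\frac{1-D^{-1}}{M(1-D^{-1/M})}.$$

\begin{lemma}
\label{values}
For every cost function,
$F_\varphi(U)=\int_{\theta_D-1}^{\theta_D}\varphi(u)\,du$. For the
linear cost, with $s=\langle M(y-\sigma_M)\rangle$,
\begin{equation}
F(U_{M,y})=\sigma_M+\frac{M-1}{2M}
+\frac1M\left(s-\frac{D^{s/M}-1}{D^{1/M}-1}\right). \label{closed}
\end{equation}
\end{lemma}

\begin{IEEEproof}
The integral of $D^{-u}$ over $[\theta_D-1,\theta_D]$ is
$D^{-\theta_D}(D-1)/\ln D=1$. The first claim thus follows from
Lemma~\ref{lift}.

For the second, let $\nu_0$ be uniform on the points
$\sigma_M+(s+k)/M$, $0\le k<M$, and let $\nu_1$ be its translate by
$-1/M$. Both reduce to $U_{M,y}$, and together they are supported on a
closed interval of length one. Summing a geometric series gives
$\int D^{-u}d\nu_0=D^{-s/M}$ and $\int D^{-u}d\nu_1=D^{(1-s)/M}$. So
Lemma~\ref{lift} applies to $(1-\eta)\nu_0+\eta\nu_1$ with
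$$\eta=\frac{D^{s/M}-1}{D^{1/M}-1}\in[0,1).$$
The mean of this mixture is (\ref{closed}).
\end{IEEEproof}

As a check, take $D=2$. Being a supremum of linear functionals, $F$
satisfies
$$F(\mu)\le\max_yF(U_{1,y})=\max_{0\le s\le1}(1+s-2^s)=0.0860\ldots,$$
so Theorem~\ref{oneshot} contains Gallager's bound.

\begin{lemma}
\label{fourier}
There is a constant $C$, depending only on $\varphi$ and $D$, such
that the Fourier coefficients of $g_\theta$ are bounded by
$C/(1+h^2)$ for all $\theta\in[0,1]$ and $h\in\Z$. Consequently,
\begin{equation}
|F_\varphi(\mu)-F_\varphi(\mu')|\le
2C\sum_{h\ge1}\frac{|\hat\mu(h)-\hat\mu'(h)|}{h^2}. \label{lip}
\end{equation}
\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{window}, $g_\theta$ is the periodic extension of the
restriction of $\psi_\theta$ to $[\theta-1,\theta]\subset[-1,1]$. This
restriction is convex and has equal values at its endpoints. Its
values and slopes are bounded uniformly in $\theta$, since a finite
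convex function on $\R$ is Lipschitz on $[-1,1]$. Thus $g_\theta$ is
Lipschitz on the circle, and its derivative has uniformly bounded
variation. Integrating by parts twice gives the bound on the
coefficients. The Fourier series of $g_\theta$ then converges
uniformly, and (\ref{lip}) follows on integrating it term by term
against $\mu-\mu'$.
\end{IEEEproof}

\begin{corollary}
\label{equi}
Let $(q_n)$ be any sequence of finite distributions such that
$\hat\mu_{q_n}(h)\to0$ for every integer $h\ge1$. Then, for every cost
function,
\begin{equation}
\lim_{n\to\infty}R_\varphi(q_n)
=\int_{\theta_D-1}^{\theta_D}\varphi(u)\,du . \label{limit}
\end{equation}
In particular, (\ref{new}) holds.
\end{corollary}

\begin{IEEEproof}
By (\ref{lip}) and dominated convergence,
$F_\varphi(\mu_{q_n})\to F_\varphi(U)$. By Weyl's criterion,
$\mu_{q_n}$ converges weakly to $U$, so its largest atom tends to
zero. That atom is at least $\max_xq_n(x)$. Now apply
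Theorem~\ref{oneshot} and Lemma~\ref{values}.
\end{IEEEproof}

\section{Asymptotics}
\label{asym}

\subsection{Markov Sources}

In order to cover (\ref{renyi}) as well, we allow matrices that are
not stochastic. Let $W$ be a nonnegative irreducible $N\times N$
matrix. Its {\it edges} are the pairs $(i,j)$ with $W_{ij}>0$. We
assume that they do not form a single cycle, which would make the
source deterministic after its first symbol. Let $v\ne0$ be a
nonnegative row vector, and put
\begin{equation}
q_n(x)=\frac{v_{x_1}W_{x_1x_2}\cdots W_{x_{n-1}x_n}}{Z_n},\qquad
Z_n\das vW^{n-1}\one . \label{product}
\end{equation}
For a Markov source, $W$ is the transition matrix, $v$ is the
distribution of the first symbol, and $Z_n=1$.

The following parameter plays the same role in the analysis of the
Shannon code in \cite{MeSz}. Consider the integers $h$ for which there
are real numbers $b,c_1,\ldots,c_N$ with
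\begin{equation}
h\log W_{ij}\equiv b+c_j-c_i\pmod1\quad\mbox{on every edge}.
\label{cohom}
\end{equation}
These integers form a subgroup of $\Z$. Write it as $M\Z$ with
$M\ge0$. If $M\ge1$, dividing (\ref{cohom}) for $h=M$ by $M$ gives
real numbers $\beta,w_1,\ldots,w_N$ with
\begin{equation}
\log W_{ij}\equiv\beta+w_j-w_i\pmod{1/M}\quad\mbox{on every edge}.
\label{lattice}
\end{equation}
Call the average of $\log W_{ij}$ over the edges of a closed walk the
{\it mean} of that walk. The next lemma shows that, for a Markov
source, $M=0$ is the nonlattice condition of Definition~\ref{fss}.

\begin{lemma}
\label{cycles}
We have $M=0$ if and only if the means of some two closed walks differ
by an irrational number.
\end{lemma}

\begin{IEEEproof}
If $M\ge1$, summing (\ref{lattice}) around a closed walk shows that
its mean lies in $\beta+\Q$.

Conversely, suppose that all means lie in $\beta+\Q$ for some real
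$\beta$. Choose $h\ge1$ so that the sum of $h(\log W_{ij}-\beta)$
around each of the finitely many simple cycles is an integer. The same
is then true of every closed walk. Let $c_j$ be the sum of these terms
along a walk from state $1$ to state $j$. Appending a fixed walk back
to state $1$ shows that $c_j$ is well defined modulo one. Then
(\ref{cohom}) holds with $b=h\beta$, so $M\ge1$.
\end{IEEEproof}

When $M\ge1$, define, for the states $i$ with $v_i>0$,
$$y_{nij}\das\log\frac{v_i}{Z_n}+(n-1)\beta+w_j-w_i,$$
and form the finitely supported probability measure
$$\mu_n^*\das\sum_{i:\,v_i>0}\ \sum_j
\frac{v_i(W^{n-1})_{ij}}{Z_n}\;U_{M,y_{nij}} .$$
It has at most $MN^2$ atoms, however large $n$ is, so
$F_\varphi(\mu^*_n)$ is given explicitly by Lemma~\ref{lift}.

\begin{theorem}
\label{markov}
Let $q_n$ be given by (\ref{product}), and let $\varphi$ be a cost
function. If $M=0$, then (\ref{limit}) holds. If $M\ge1$, there is a
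$\gamma<1$ such that
$$R_\varphi(q_n)=F_\varphi(\mu_n^*)+O(\gamma^n).$$
\end{theorem}

\begin{IEEEproof}
By the Perron--Frobenius theorem, $W$ has a positive right eigenvector
$\xi$ with eigenvalue $r(W)>0$. Since $\one$ lies between two positive
multiples of $\xi$, the ratio $Z_n/r(W)^n$ is bounded above and away
from zero.

Let $W_h$ have entry $W_{ij}e(h\log W_{ij})$ on each edge and zero
elsewhere. Wielandt's theorem \cite[Theorem~8.4.5]{HoJo} states that a
complex matrix whose entries are bounded in modulus by those of $W$
has spectral radius at most $r(W)$. Moreover, equality requires the
matrix to have the form $\zeta EWE^{-1}$, with $|\zeta|=1$ and $E$
diagonal and unitary. For $W_h$ this form is (\ref{cohom}). Therefore
$r(W_h)<r(W)$ whenever $h\notin M\Z$.

Let $\mu_{nij}$ be the part of $\mu_{q_n}$ contributed by the words
that begin with $i$ and end with $j$, where $v_i>0$. Its total mass is
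$v_i(W^{n-1})_{ij}/Z_n$, and
\begin{equation}
\hat\mu_{nij}(h)=\frac{v_i}{Z_n}\,
e\Bigl(h\log\frac{v_i}{Z_n}\Bigr)(W_h^{n-1})_{ij}. \label{coef}
\end{equation}
For each fixed $h\notin M\Z$, this tends to zero exponentially. If
$M=0$, Corollary~\ref{equi} completes the proof.

Suppose that $M\ge1$. By (\ref{lattice}), $\mu_{nij}$ is supported on
the $M$ points $y_{nij}+k/M$. Its Fourier coefficients at
$h=1,\ldots,M-1$ are exponentially small. By the discrete Fourier
inversion formula, each of the $M$ points carries $1/M$ of the total
mass of $\mu_{nij}$, up to an exponentially small error. Hence
$\mu_{q_n}$ and $\mu_n^*$ are exponentially close in total variation.
By (\ref{lip}), so are their values of $F_\varphi$.

It remains to bound $\max_xq_n(x)$. The matrix with entries
$W'_{ij}=W_{ij}\xi_j/(r(W)\xi_i)$ is stochastic, and $q_n(x)$ is at
most a constant times the product of the entries of $W'$ along $x$.
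Any $N$ consecutive steps of $x$ include a step from a state with at
least two outgoing edges. Otherwise they would contain a cycle with no
exit, and by irreducibility that cycle would be the whole graph. The
entries of $W'$ for such steps are bounded away from one. Thus
$\max_xq_n(x)$ is exponentially small, and Theorem~\ref{oneshot} gives
the result.
\end{IEEEproof}

For an aperiodic Markov source, $(W^{n-1})_{ij}$ converges
exponentially to the stationary probability of $j$. In the lattice
case we then have $R(q_n)=\Psi(nM\beta)+O(\gamma^n)$ for some
$\gamma<1$ and a continuous function $\Psi$ of period one. For
memoryless sources this function is elementary. The following
statement replaces the formulas for the Huffman code in \cite{Szp00}.

\begin{corollary}
\label{iid}
Consider a memoryless source with positive letter probabilities
$p_1,\ldots,p_m$, where $m\ge2$. If some $\log(p_a/p_1)$ is
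irrational, then $R(q_n)\to\theta_D-1/2$. Otherwise, let $M$ be the
least common denominator of these numbers. Then $R(q_n)$ equals
(\ref{closed}) with $s=\langle M(n\log p_1-\sigma_M)\rangle$, up to an
exponentially small error.
\end{corollary}

\begin{IEEEproof}
Take $W_{ij}=p_j$ and $v_i=p_i$. On the loops, (\ref{cohom}) says that
all of the $h\log p_a$ are congruent modulo one. This condition is
also sufficient, with $c_1=\cdots=c_N=0$. So the two definitions of
$M$ agree, and in the rational case we may take $\beta=\log p_1$ and
$w_j=0$. Then every $y_{nij}$ is congruent to $n\log p_1$ modulo
$1/M$. Apply Theorem~\ref{markov} and Lemma~\ref{values}.
\end{IEEEproof}

\begin{corollary}
\label{campbell}
Fix $t>0$, and let $\alpha=1/(1+t)$. Consider an irreducible Markov
source having two closed walks whose means differ by a number $\delta$
with $\alpha\delta\notin\Q$. The R\'enyi redundancy (\ref{renyi}) of
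its blocks of length $n$ tends to
$$\theta_D+\frac1t\log\frac{1-D^{-t}}{t\ln D}.$$
\end{corollary}

\begin{IEEEproof}
The distribution $q$ in (\ref{renyi}) has the form (\ref{product}),
with the initial and transition probabilities raised to the power
$\alpha$. By Lemma~\ref{cycles}, $M=0$. Evaluate (\ref{limit}) for
$\varphi(u)=D^{tu}$.
\end{IEEEproof}

If there are no such walks, the second part of Theorem~\ref{markov}
applies instead.

\subsection{Hidden Markov Sources}

For a general finite-state source, $\log q_n(x)$ is not a sum of terms
drawn from a finite list, and no finite matrix plays the part of
$W_h$. We use an operator in its place. This gives the nonlattice
limit, and also a description of the remaining cases.

\begin{definition}
A bounded sequence $(a_n)$ is {\it asymptotically almost periodic} if,
for every $\epsilon>0$, there is a finite sum $\sum_kc_k\zeta_k^n$,
with complex $c_k$ and $|\zeta_k|=1$, such that
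$\limsup_n|a_n-\sum_kc_k\zeta_k^n|\le\epsilon$.
\end{definition}

Such sequences have Ces\`aro limits. Their class is closed under sums,
products, complex conjugation, and uniform limits.

\begin{theorem}
\label{hidden}
Let $q_n$ be the block distributions of a finite-state source, and let
$\varphi$ be a cost function.
\begin{enumerate}
\item If the source is nonlattice, then (\ref{limit}) holds. In
particular, so does (\ref{new}).
\item Whether or not the source is nonlattice, if
$\max_xq_n(x)\to0$, then $R_\varphi(q_n)$ is asymptotically almost
periodic.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Fix an integer $h\ge1$ and put $\tau=2\pi h/\ln D$, so that
$c^{\ii\tau}=e(h\log c)$ for $c>0$. Write $|z|$ for the $\ell_1$ norm
of a row vector. Let ${\cal B}$ be the Banach space of continuous
complex functions $f$ on the nonnegative row vectors that satisfy
\begin{equation}
f(cz)=c^{1+\ii\tau}f(z)\quad\mbox{for all }c>0, \label{homog}
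\end{equation}
with norm $\|f\|=\max_{|z|=1}|f(z)|$. Define
$$(Tf)(z)\das\sum_af(zA_a).$$
Since $\sum_a|zA_a|=|z|$ for $z\ge0$, the operator $T$ has norm at
most one. With $f_0(z)\das|z|^{1+\ii\tau}$ and $f_0(0)\das0$,
$$\hat\mu_{q_n}(h)=\sum_{|x|=n}|\pi A_x|^{1+\ii\tau}=(T^nf_0)(\pi).$$
Lemma~\ref{split} in the Appendix shows that $f_0=f'+f''$, where
$\|T^nf''\|\to0$ and $f'$ is a limit of finite sums of eigenvectors of
$T$ with eigenvalues of modulus one.

It follows that $\hat\mu_{q_n}(h)$ is asymptotically almost periodic
for each $h$. By Lemma~\ref{fourier}, truncating the Fourier series of
$g_\theta$ approximates $F_\varphi(\mu)$, uniformly in $\mu$, by a
Lipschitz function of finitely many $\hat\mu(h)$. By the
Stone--Weierstrass theorem, that function is uniformly approximated by
polynomials in these coefficients and their conjugates. Hence
$F_\varphi(\mu_{q_n})$ is asymptotically almost periodic, and the
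second statement follows from Theorem~\ref{oneshot}.

For the first statement, we show that $T$ has no eigenvalue of modulus
one when the source is nonlattice. Then $f'=0$, and
Corollary~\ref{equi} applies. The argument follows the usual treatment
of peripheral eigenvalues for products of random matrices \cite{BoLa},
with some care because the $A_a$ need not be invertible or positive.

Suppose that $Tf=\zeta f$, with $|\zeta|=1$ and $\|f\|=1$. Let
$\Omega$ be the set of nonzero $z\ge0$ with $|f(z)|=|z|$. This set is
nonempty, invariant under positive scaling, and closed among the
nonzero vectors. For $z\in\Omega$,
$$|z|=\Bigl|\sum_af(zA_a)\Bigr|\le\sum_a|f(zA_a)|\le\sum_a|zA_a|=|z|.$$
Equality throughout forces $f(zA_a)=\zeta f(z)|zA_a|/|z|$ for every
$a$. By induction, for every word $x$,
\begin{equation}
f(zA_x)=\zeta^{|x|}f(z)\frac{|zA_x|}{|z|}\qquad(z\in\Omega).
\label{phase}
\end{equation}
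In particular, $zA_x$ is either zero or in $\Omega$.

Now let $x$ be a nonempty word with $r(A_x)>0$. Put $d=N!$,
$B=A_x^d$, and $\lambda=r(A_x)^d$. Apply the Perron--Frobenius theorem
to the irreducible diagonal blocks of $A_x$. It shows that each
eigenvalue of modulus $r(A_x)$ is $r(A_x)$ times a root of unity of
order at most $N$. Hence $\lambda$ is the only eigenvalue of $B$ of
maximal modulus. Also, $B$ has a nonnegative right eigenvector
$\xi\ne0$ with eigenvalue $\lambda$.

Choose any $z\in\Omega$. Since $\sum_aA_a$ is irreducible, some word
$x''$, possibly empty, has $zA_{x''}\xi>0$. Replacing $z$ by
$zA_{x''}$, we may assume that $z\xi>0$. Then
$zB^k\xi=\lambda^kz\xi$ for all $k$. So $zB^k$ is never zero, and the
component $z'$ of $z$ in the generalized left eigenspace of $\lambda$
is nonzero. Let $j$ be the largest integer for which
$z^*\das z'(B-\lambda I)^j\ne0$. Then $z^*B=\lambda z^*$, and
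$$\frac{zB^k}{\binom kj\lambda^{k-j}}\longrightarrow z^*
\qquad(k\to\infty).$$
The vectors on the left are in $\Omega$ for $k\ge j$, so
$z^*\in\Omega$.

We can now evaluate $f(z^*B)$ in two ways. By (\ref{homog}) it is
$\lambda^{1+\ii\tau}f(z^*)$, and by (\ref{phase}) it is
$\zeta^{d|x|}\lambda f(z^*)$. Since $f(z^*)\ne0$,
$$e\bigl(hd\log r(A_x)\bigr)=\zeta^{d|x|}.$$
The same identity holds for any other nonempty word $x'$ with
$r(A_{x'})>0$. Eliminating $\zeta$ gives
$$hd\,\bigl(|x'|\log r(A_x)-|x|\log r(A_{x'})\bigr)\in\Z .$$
This is impossible for the two words in Definition~\ref{fss}.
\end{IEEEproof}

The proof shows that $\log q_n(X)$ is asymptotically uniform modulo
one for every nonlattice finite-state source. The redundancy of the
Shannon code therefore tends to $1/2$, which extends the convergent
case of \cite{MeSz} to hidden Markov sources.

\subsection{Rate of Convergence}

The factor $h^{-2}$ in (\ref{lip}) makes the convergence quite fast.
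For memoryless sources we obtain the following bound.

\begin{theorem}
\label{rate}
Let $m\ge2$. For Lebesgue-almost every probability vector
$(p_1,\ldots,p_m)$, every cost function, and every $\epsilon>0$, the
corresponding memoryless source satisfies
$$R_\varphi(q_n)=\int_{\theta_D-1}^{\theta_D}\varphi(u)\,du
+O\bigl(n^{-(m-1)+\epsilon}\bigr).$$
\end{theorem}

\begin{IEEEproof}
Put $\alpha_a=\log(p_a/p_m)$. Let $\delta_h$ be the largest, over
$a<m$, of the distance from $h\alpha_a$ to the nearest integer. The
inequality $1-\cos2\pi y\ge8y^2$ for $|y|\le1/2$ gives
$$1-\Bigl|\sum_ap_ae(h\alpha_a)\Bigr|^2
=\sum_{a,b}p_ap_b\bigl(1-\cos2\pi h(\alpha_a-\alpha_b)\bigr)
\ge2c\,\delta_h^2$$
for some $c>0$ that depends only on the source. Hence
$|\hat\mu_{q_n}(h)|\le\exp(-cn\delta_h^2)$.

The map from the open simplex to $(\alpha_1,\ldots,\alpha_{m-1})$ is a
diffeomorphism onto $\R^{m-1}$. By the Borel--Cantelli lemma, almost
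every source therefore has the following property: for each $\eta>0$
there is a $c'>0$ such that
$$\delta_h\ge c'h^{-(1+\eta)/(m-1)}\quad\mbox{for all }h\ge1 .$$

Let $S$ be the set of $h\ge1$ with $\delta_h\le(\ln n)/\sqrt n$. The
terms of (\ref{lip}) with $h\notin S$, for $\mu=\mu_{q_n}$ and
$\mu'=U$, total $O(\exp(-c\ln^2n))$. If $h>h'$ both lie in
$S\cup\{0\}$, then $\delta_{h-h'}\le2(\ln n)/\sqrt n$. Consequently
$$h-h'\ge H\das
\left(\frac{c'\sqrt n}{2\ln n}\right)^{(m-1)/(1+\eta)} .$$
The terms with $h\in S$ thus total $O(H^{-2})$, which is
$O(n^{-(m-1)+\epsilon})$ for small enough $\eta$. The error in
Theorem~\ref{oneshot} is exponentially small.
\end{IEEEproof}

\section{Conclusion}
\label{conclusion}

Although the Huffman code is defined by an algorithm, its redundancy
is given by a formula, up to an error no larger than the largest
probability. The formula depends only on the fractional parts of the
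ideal codeword lengths. It determines the asymptotic redundancy of
optimal block codes for every irreducible Markov source and for every
nonlattice finite-state source. In the binary nonlattice case the
limit is $0.028766\ldots$ bit per block.

Two questions are left open. For hidden Markov sources that fail the
nonlattice condition, we have shown asymptotic almost periodicity but
have no formula as explicit as that of Theorem~\ref{markov}. We also
have not proved a lower bound to match the exponent in
Theorem~\ref{rate}.

\appendix[Decomposition of the Operator]

We keep the notation of the proof of Theorem~\ref{hidden}. We use the
following form of the Jacobs--de Leeuw--Glicksberg theorem
\cite[Ch.~16]{EFHN}. Let $T$ be a linear operator of norm at most one
on a complex Banach space, and suppose that every orbit
$\{T^nf:n\ge0\}$ is relatively compact in norm. Then every $f$ is a
sum $f'+f''$, where $f'$ is in the closed linear span of the
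eigenvectors of $T$ with eigenvalues of modulus one, and
$\|T^nf''\|\to0$.

It remains to check the hypothesis. An equicontinuity property of this
kind is known for the untwisted operator, with $\tau=0$, from Kaijser's
work on partially observed Markov chains \cite{Kaij}.

\begin{lemma}
\label{split}
Every orbit of $T$ in ${\cal B}$ is relatively compact. Consequently
$f_0$ has the decomposition just described.
\end{lemma}

\begin{IEEEproof}
By (\ref{homog}), restriction identifies ${\cal B}$ with the space of
continuous functions on the probability simplex. The functions that
are Lipschitz on the simplex are dense in this space. Since
$\|T\|\le1$, it suffices to treat such a function $f$, say with
Lipschitz constant $L$.

First, $f$ is Lipschitz on all nonnegative vectors. For $c>0$ the
derivative of $c^{1+\ii\tau}$ has modulus $|1+\ii\tau|$. Also, if
$|z|\ge|z'|>0$, then
$$\left|\frac z{|z|}-\frac{z'}{|z'|}\right|\le\frac{2|z-z'|}{|z|}.$$
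Together with (\ref{homog}), these facts give
$$|f(z)-f(z')|\le L'|z-z'|,\qquad L'\das|1+\ii\tau|\,\|f\|+2L .$$
By continuity, this inequality also holds when $z'=0$.

Next, the matrices $A_x$ with $|x|=n$ are nonnegative and have a
stochastic sum. Hence $\sum_{|x|=n}|(z-z')A_x|\le|z-z'|$, and
$$|(T^nf)(z)-(T^nf)(z')|\le\sum_{|x|=n}|f(zA_x)-f(z'A_x)|
\le L'|z-z'|$$
for every $n$. The orbit is thus bounded and equicontinuous on the
simplex. By the Arzel\`a--Ascoli theorem it is relatively compact.
\end{IEEEproof}

\end{document}
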